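\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\Ksech}{K_{\mathrm{sech}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{The Ising persistence problem in the bulk:\\ Painlev\'e VI and the complete law of the flip times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
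Dornic and Conte expressed the persistence probability of the end spin of a semi-infinite Glauber--Ising chain through Fredholm determinants of the sech kernel and a Painlev\'e~VI equation. We remove the restriction to the end spin. For a spin of the infinite chain and any initial magnetization, the probability of keeping a given sign between two large times $t_1$ and $t_2$ is given by the same determinants, with the length $\log(t_2/t_1)$ replaced by $2\arccosh(t_2/t_1)$. These are Painlev\'e~VI tau functions of $(t_2/t_1)^2$. The bulk law is not the square of the boundary law.

The result follows from an exact Fredholm determinant, valid at all finite times, for the generating functional of the flip times of a bulk spin. Its kernel is the gradient of the probability that one random walk is killed before another. We also obtain the joint persistence probabilities in any number of time windows, for a spin at any distance from the end of the chain.
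\end{abstract}

\tableofcontents

\section{Introduction}

In a magnet that coarsens forever, how likely is a spin to keep its orientation from one late time to another?

For the zero-temperature Glauber dynamics of the $q$-state Potts chain, Derrida, Hakim and Pasquier \cite{DHP} found that this probability decays as a power of time, with the exponent
\[
\widehat\theta(q)=-\frac18+\frac2{\pi^2}\Big[\arccos\frac{2-q}{\sqrt2\,q}\Big]^2 .
\]
Dornic and Conte \cite{DC} recently described a whole scaling function behind this exponent. We recall their result in Ising language.

Let $\Lambda$ be an interval of $\ZZ$, finite or not, containing the origin and at least one other site. Each spin $\sigma_i=\pm1$ copies each of its neighbours in $\Lambda$ at rate $1/2$. The initial spins are independent with mean $m\in[-1,1]$, and we put $\xi=1-m^2$. We always observe $\sigma_0$. The choice $\Lambda=\{-N,-N+1,\dots\}$ places this spin at distance $N$ from the end of a semi-infinite chain, and $N=\infty$ means $\Lambda=\ZZ$.

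Fredholm determinants are defined by the series
\[
\Det(\Id-\xi K)_E=\sum_{n\ge0}\frac{(-\xi)^n}{n!}\int_{E^n}\det[K(x_i,x_j)]_{i,j\le n}\,\dd x_1\cdots\dd x_n,
\]
with sums in place of integrals when $E$ is discrete. Let $\Ksech(u)=1/(2\pi\cosh(u/2))$, and let
\begin{equation}\label{defD}
\calD^\pm(\ell;\xi)=\Det(\Id-\xi K^\pm)_{[0,\ell/2]},\qquad K^\pm(u,v)=\Ksech(u-v)\pm\Ksech(u+v).
\end{equation}
These are the even and odd determinants of the sech kernel on an interval of length $\ell$. According to \cite[Theorem 1.1]{DC}, when $N=0$ the probability that $\sigma_0=\pm1$ throughout $[T,rT]$ tends, as $T\to\infty$, to
\begin{equation}\label{boundary}
P_0^\pm(\ell;m)=\tfrac12\big(\calD^+(\ell;\xi)\pm m\,\calD^-(\ell;\xi)\big),\qquad \ell=\log r,
\end{equation}
and $\calD^\pm$ are governed by a Painlev\'e~VI equation.

The end spin is special. A domain wall crosses it at most once, whereas a wall that reaches a bulk spin crosses it again and again. For a window that opens at time $0$, the bulk problem reduces to two independent half-line problems \cite{DHP}. For a window $[T,rT]$ it does not, because the two halves of the chain are correlated at time $T$.

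We show that the bulk problem is nevertheless solved by \eqref{boundary}, after the substitution
\[
\ell=\log r\quad\longrightarrow\quad \ell=2\arccosh r .
\]
We obtain this as one case of a formula for the entire history of the spin.

\subsection{Statement of results}

\begin{theorem}[The bulk persistence law]\label{thmA}
\textup{(i)} Let $\Lambda=\ZZ$, or more generally let $N=N(T)$ satisfy $N/\sqrt T\to\infty$. For all $m\in[-1,1]$ and $r\ge1$,
\begin{equation}\label{bulk}
\Pi^\pm(r;m):=\lim_{T\to\infty}\PP\big(\sigma_0(t)=\pm1\text{ for all }t\in[T,rT]\big)
=\frac{\calD^+\pm m\,\calD^-}{2}\,(2\arccosh r;\xi).
\end{equation}
In particular, the probability of no flip in $[T,rT]$ tends to $\calD^+(2\arccosh r;\xi)$.

\textup{(ii)} Let $0<\xi\le1$ and $s=r^2>1$. For either sign, the function
\[
h(s)=s(s-1)\frac{\dd}{\dd s}\log\calD^\pm\big(2\arccosh\sqrt s;\xi\big)-\frac{2s-1}{32}
\]
satisfies the sigma form of Painlev\'e~VI
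\begin{equation}\label{PVI}
\big(s(s-1)h''\big)^2+h'\big(2h-(2s-1)h'\big)^2=\Big(h'+\frac14\Big)\Big(h'+\frac1{16}\Big)^2 .
\end{equation}
\end{theorem}

For the Potts chain, the probability of no change of colour tends to $q\,\Pi^+(r;2/q-1)$. The theorem has three immediate consequences.
\begin{enumerate}
\item \emph{Long windows.} Here $e^{\ell/2}=r+\sqrt{r^2-1}\sim2r$. The boundary asymptotics $P_0^+\sim Ce^{-\widehat\theta\ell/2}$ (see \cite{DHP,FTZ}) therefore become $\Pi^+\sim C(2r)^{-\widehat\theta}$, with the same constant $C$.
\item \emph{Short windows.} As $r\downarrow1$,
\[
\Pi^++\Pi^-=1-\frac\xi\pi\sqrt{2(r-1)}+O(r-1).
\]
The function $P_0^\pm(\log r;m)^2$ is smooth at $r=1$. So the factorization into two half-lines, invoked in \cite{Dornic,DC}, fails in this regime, although it predicts the right exponent.
\item \emph{The folded variable.} Equation \eqref{PVI} has the monodromy exponents $\{\frac14,\frac14,\frac14,\frac14\}$ found in \cite{DC}. They arise there from a folding transformation, in the variable $\tanh^2(\ell/2)$. In the bulk this variable is simply $1-(t_1/t_2)^2$.
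\end{enumerate}

We next drop both the scaling limit and the restriction to one window. Fix $t_*<\infty$, a piecewise continuous function $z:[0,t_*]\to[-1,1]$, and $\varepsilon\in\{0,1\}$. Define
\begin{equation}\label{defW}
W=\sigma_0(t_*)^{\varepsilon}\prod_{t\le t_*:\ \sigma_0\text{ flips at }t}z(t).
\end{equation}
The expectations of these variables determine the law of the process $t\mapsto\sigma_0(t)$.

Let $\calB=\{i\pm\frac12:i\in\Lambda\}$ be the set of bonds. For $x\le y$ in $\calB$, let $\eta^{x,y}$ be the configuration equal to $-1$ between $x$ and $y$ and to $+1$ elsewhere. Put
\[
G(x,y)=-G(y,x)=1-\EE\big[W\mid\sigma(0)=\eta^{x,y}\big].
\]
This involves only two domain walls and does not depend on $m$. For a function $u$ on $\calB$ write $\nabla u(x)=u(x+1)-u(x-1)$, where an argument outside $\calB$ is replaced by $x$. On kernels, $\nabla$ acts on the first variable.

\begin{theorem}[The complete law of the flip times]\label{thmB}
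\textup{(i)} On any chain $\Lambda$, the function $m\mapsto\EE W$ extends to an entire function, equal to $1$ at $m=1$, and
\begin{equation}\label{general}
(\EE W)^2=\Det\Big(\Id+\frac\xi4\nabla G\Big)_{\calB}.
\end{equation}

\textup{(ii)} Let $\Lambda=\ZZ$. Run two independent walks on $\calB_+=\{\frac12,\frac32,\dots\}$ from $x$ and $y$, each jumping to each neighbour in $\calB_+$ at rate $1/2$. While at $\frac12$ at a time $t\le t_*$, the first is killed at rate $(1-z(t))/2$ and the second at rate $(1+z(t))/2$. Let $\zeta_1^x,\zeta_2^y\in[0,t_*]\cup\{\infty\}$ be the killing times, and set
\[
H(x,y)=\PP(\zeta_1^x<\zeta_2^y)+\varepsilon\,\PP(\zeta_1^x=\zeta_2^y=\infty),\qquad
K(x,y)=\frac{H(|x-1|,y)-H(x+1,y)}2 .
\]
Then
\begin{equation}\label{race}
\EE W=m^{\varepsilon}\Det(\Id-\xi K)_{\calB_+}.
\end{equation}
\end{theorem}

For constant $z$ and $\varepsilon=0$, formula \eqref{race} is the generating function of the number of flips up to time $t_*$. For example, when $z=-1$ the second walk is never killed and $K$ has rank one. We then recover the known autocorrelation $1-\xi+\xi e^{-t_*}I_0(t_*)$, see \cite{BFK}.

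Finally, take windows $I_j=[a_j,b_j]$, with $0<a_1\le b_1<a_2\le\dots<a_k\le b_k$, and a subset $J\subset\{1,\dots,k\}$. Let $\varepsilon\in\{0,1\}$ be the parity of $|J|$. We need two Brownian functions.

For $d\in[0,\infty]$ and real $x,y$ with $-d\le x\le y$, let $X\le Y$ be standard coalescing Brownian motions from $x$ and $y$, stopped on reaching $-d$. Put $\chi(t)=-1$ if $X_t\le0<Y_t$, and $\chi(t)=1$ otherwise. Define
\[
G_J(x,y)=-G_J(y,x)=1-\EE\Big[\one(\chi\text{ is constant on each }I_j)\prod_{j\in J}\chi(a_j)\Big].
\]

Let $n_J(t)=\#\{j\in J:a_j<t\}$. Let $A$ consist of the windows and of the times $t\in[0,b_k]$ with $n_J(t)$ odd. Let $B$ consist of the windows and of the times $t\in[0,b_k]$ with $n_J(t)$ even. Take independent Brownian motions from $x$ and $y$. Let $\tau^x_A$ be the first zero in $A$ of the first, and $\tau^y_B$ the first zero in $B$ of the second, with value $\infty$ if there is none. Define
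\[
H_J(x,y)=\PP(\tau_A^x<\tau_B^y)+\varepsilon\,\PP(\tau_A^x=\tau_B^y=\infty).
\]

\begin{theorem}[Any site and any number of windows]\label{thmC}
Let $N=N(T)$ satisfy $N/\sqrt T\to d\in[0,\infty]$. For all $m\in[-1,1]$ and $c_1,\dots,c_k\in\{\pm1\}$,
\begin{equation}\label{windows}
\lim_{T\to\infty}\PP\big(\sigma_0=c_j\text{ throughout }TI_j\text{ for all }j\big)
=2^{-k}\sum_{J\subset\{1,\dots,k\}}\Delta_J(m)\prod_{j\in J}c_j .
\end{equation}
Here $\Delta_J$ is the unique entire function with $\Delta_J(1)=1$ and
\begin{equation}\label{Deltad}
\Delta_J(m)^2=\Det\Big(\Id+\frac\xi2\,\partial_xG_J\Big)_{(-d,\infty)}.
\end{equation}
When $d=\infty$,
\begin{equation}\label{Deltabulk}
\Delta_J(m)=m^\varepsilon\Det\big(\Id+\xi\,\partial_xH_J\big)_{(0,\infty)}.
\end{equation}
\end{theorem}

The limit depends on $N$ only through $d$. For one window, Theorem~\ref{thmC} thus extends \eqref{boundary} to all $N=o(\sqrt T)$ and describes the whole crossover from \eqref{boundary} to \eqref{bulk}. For $k$ windows, the two parity sectors of \cite{DC} become $2^k$ sectors.

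\subsection{Relation to existing literature}

The Pfaffian structure of the end spin goes back to \cite{DHP}. Poplavskyi and Schehr \cite{PS} related it to the zeros of Kac polynomials. Formula \eqref{boundary} and its Painlev\'e description are due to Dornic \cite{Dornic} and to Dornic and Conte \cite{DC}. FitzGerald, Tribe and Zaboronski \cite{FTZ} proved that the exit times from a half-line of coalescing and annihilating Brownian motions form a Pfaffian process, and they obtained sharp large-gap asymptotics. FitzGerald \cite{F} extended this to moving boundaries. These works concern walls that reach the observed point from one side only, or two such independent systems.

The closest work on the bulk problem is that of Fontes, Isopi, Newman and Stein \cite{FINS}. They wrote the bulk Potts scaling function as $\sum_k h_kq^{1-k}$, where $(h_k)$ is the law of a number of surviving coalescing Brownian paths, and they treated the case $q=\infty$. Theorem~\ref{thmA} evaluates this series for all $q$, and so determines every $h_k$. The distribution of the number of flips was introduced by Ben-Naim, Frachebourg and Krapivsky \cite{BFK}, who computed its mean and its alternating sum and left the distribution open. Theorem~\ref{thmB} gives its generating function. Multi-time wall intensities were studied in \cite{TYZ}, and two-time multispin correlations in \cite{MS}. We have not found \eqref{bulk} for finite $q$, or \eqref{race}, in the literature.

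Several tools are borrowed. Lemma~\ref{lemPf} follows the method of Tribe and Zaboronski \cite{TZ} and of Garrod, Poplavskyi, Tribe and Zaboronski \cite{GPTZ}, who check that a Pfaffian solves a closed system of linear equations; see \cite{Sniady} for a combinatorial approach. The reduction of a Pfaffian to a determinant by reflection symmetry is in the spirit of Tracy and Widom \cite{TW96}. Theorem~\ref{thmA}(ii) is a change of variables in the differential equation of \cite{DC}, which we quote and do not reprove. No other proof below uses \cite{DC}.

\subsection{Outline of the paper}

Section~\ref{secproof} contains the exact computations, and Section~\ref{secconcl} concludes. The passage to infinite chains is in Appendix~\ref{appinf}. The scaling limit, Theorem~\ref{thmC}, is proved in Appendix~\ref{appscale}.

\section{Determinantal structure of bulk persistence: proof strategy}\label{secproof}

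The argument has five steps. In the first three the chain is finite.
\begin{itemize}
\item In Section~\ref{secwalls} we write the conditional expectation of $W$, given the initial spins, as a Pfaffian.
\item In Section~\ref{secaverage} we average over the initial spins and obtain \eqref{general}.
\item In Section~\ref{secfold} we fold a symmetric chain about the origin and obtain \eqref{race}.
\item In Section~\ref{secsech} we evaluate \eqref{Deltabulk} for one window, where the sech kernel appears.
\item In Section~\ref{secPVI} we derive \eqref{PVI}.
\end{itemize}

We use two standard identities for antisymmetric matrices $P,Q$ of the same order. The sums run over index sets $V$ of even size, $P_V$ is a principal submatrix, and $\Sigma(V)$ is the sum of the elements of $V$:
\begin{align}
\Pf(P+Q)&=\sum_V(-1)^{\Sigma(V)-|V|/2}\Pf P_V\,\Pf Q_{V^c},\label{Pf1}\\
\Big(\sum_V\Pf P_V\,\Pf Q_V\Big)^2&=\det(\Id-PQ).\label{Pf2}
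\end{align}
The first, for even order, is \cite[Lemma 4.2]{Stembridge}. The second holds because the sum is, up to sign, the Pfaffian of $\left(\begin{smallmatrix}P&\Id\\-\Id&-Q\end{smallmatrix}\right)$.

\subsection{Domain walls and Pfaffians}\label{secwalls}

Let $\Lambda$ be finite. Call the two extreme bonds $x_-<x_+$ \emph{outer} and the others \emph{inner}. Place a $+$ spin, which is never copied, just outside each end of $\Lambda$. A configuration is then encoded by its walls $x_1<\dots<x_{2n}$ in $\calB$. A wall on an inner bond jumps to each side at rate $1/2$, a wall on an outer bond does not move, and two walls on the same bond annihilate. The spin $\sigma_0$ equals $\prod_i\sgn x_i$, and it flips exactly when a wall jumps between $-\frac12$ and $\frac12$.

Put $\omega_t(x,x')=z(t)$ if $\{x,x'\}=\{\pm\frac12\}$, and $\omega_t(x,x')=1$ otherwise. Define
\[
L_tu(x)=\frac12\sum_{x'=x\pm1}\big(\omega_t(x,x')u(x')-u(x)\big)\quad\text{for inner }x,\qquad L_tu(x_\pm)=0.
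\]
Let $\Phi_t(x_1,\dots,x_{2n})$ be the conditional expectation, given the walls at time $t$, of the variable \eqref{defW} with the product restricted to $(t,t_*]$. If $x_i=x_{i+1}$, define $\Phi_t$ by erasing this pair. Write $F_t(x,y)=\Phi_t(x,y)$ for $x\le y$, so that $F_t(x,x)=1$.

\begin{lemma}\label{lemPf}
$\Phi_t(x_1,\dots,x_{2n})=\Pf[F_t(x_i,x_j)]_{i<j}$.
\end{lemma}

\begin{proof}
On strictly ordered tuples, the backward equation and its terminal condition are
\[
-\partial_t\Phi_t=\sum_iL_t^{(i)}\Phi_t,\qquad \Phi_{t_*}=\prod_i(\sgn x_i)^\varepsilon,
\]
where $L_t^{(i)}$ acts on $x_i$. Together with the erasing rule, this is a finite linear system, so it has a unique solution.

Each term of the Pfaffian is a product of factors $F_t$ in which every variable occurs once. Hence the Pfaffian satisfies the same differential equation. If $x_i=x_{i+1}$, rows $i$ and $i+1$ agree outside their common $2\times2$ block, whose upper entry is $1$. Subtracting one row and column from the other shows that the pair may be erased. The terminal condition follows from $\Pf[\alpha_i\alpha_j]_{i<j}=\prod_i\alpha_i$.
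\end{proof}

Let $G_t$ be the antisymmetric function equal to $1-F_t$ for $x\le y$, so that $G_0=G$. Put $\kappa_t=-L_t\one$. The case $n=1$ of the backward equation gives, on all of $\calB^2$,
\begin{equation}\label{eqG}
\begin{aligned}
-\partial_tG_t&=(L_t^{(1)}+L_t^{(2)})G_t+\sgn(y-x)\big(\kappa_t(x)+\kappa_t(y)\big),\\
G_{t_*}(x,y)&=\varepsilon\,(\sgn y-\sgn x).
\end{aligned}
\end{equation}
On the diagonal, both sides vanish by antisymmetry.

\subsection{Averaging over the initial condition}\label{secaverage}

For a configuration $\eta$ put $\delta_x=\frac12(\eta_{x+1/2}-\eta_{x-1/2})$. This equals $(-1)^i$ at the $i$th wall and $0$ elsewhere. Apply \eqref{Pf1} to Lemma~\ref{lemPf}, with $P=[-G(x_i,x_j)]$ and $Q=[\sgn(j-i)]$. All principal Pfaffians of $Q$ equal $1$, so
\begin{equation}\label{expansion}
\Phi_0(\eta)=\sum_{V\subset\calB}\Pf G_V\prod_{x\in V}\delta_x .
\end{equation}

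Now give both exterior spins a common value $\gamma=\pm1$. Reversing all spins multiplies $\Phi_0$ by $(-1)^\varepsilon$ and does not change a product of an even number of $\delta_x$. So the right side of \eqref{expansion}, computed with exterior spin $\gamma$, equals $\gamma^\varepsilon\Phi_0(\eta)$. Choose $\gamma$ independent of $\eta$, with mean $m$. The spins now form an i.i.d.\ family on a cycle whose edges are the bonds of $\calB$.

A proper subset $V$ of this cycle splits into runs of consecutive bonds, and different runs involve disjoint sets of spins. On a run, $\prod\delta_x$ vanishes unless the spins alternate. If the run has odd length, the two alternating patterns are equally likely and cancel. If it has length $2j$, both patterns give the sign $(-1)^j$, and their total probability is $(\xi/4)^j$. For the whole cycle, when its length is $2j$, the expectation is $2(-\xi/4)^j$. In every case, therefore, $\EE\prod_{x\in V}\delta_x$ is $(-\xi/4)^{|V|/2}$ times the number of partitions of $V$ into cyclically adjacent pairs.

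Let $C$ be the antisymmetric matrix whose only nonzero entries above the diagonal are $C(x,x+1)=1$ and $C(x_-,x_+)=1$. The pairings just described are noncrossing, so their number is $\Pf C_V$. By \eqref{Pf2},
\begin{equation}\label{cyclic}
(m^\varepsilon\,\EE W)^2=\det\Big(\Id+\frac\xi4CG\Big).
\end{equation}

It remains to open the cycle. Let $e_\pm$ be the indicator vectors of $x_\pm$, and let $v=e_--e_+$. Then
\[
C=\nabla+v\,(e_-+e_+)^{\mathsf T}.
\]
Since $\eta^{x_-,y}=-\eta^{y,x_+}$ on $\Lambda$, we have $F_0(x_-,y)=(-1)^\varepsilon F_0(y,x_+)$ for every $y$.

If $\varepsilon=0$, this says that $(e_-+e_+)^{\mathsf T}G=0$, so $CG=\nabla G$.

If $\varepsilon=1$, it says that $Gv=-2\cdot\one$. As $C\one=2v$ and $\nabla\one=0$, we get $CGv=-4v$ and $\nabla Gv=0$. The two matrices $CG$ and $\nabla G$ induce the same map on the quotient by $\RR v$.

In both cases,
\begin{equation}\label{open}
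\det\Big(\Id+\frac\xi4CG\Big)=(1-\xi)^\varepsilon\det\Big(\Id+\frac\xi4\nabla G\Big).
\end{equation}
The function $\EE W$ is a polynomial in $m$, equal to $1$ at $m=1$. Cancelling $m^{2\varepsilon}=(1-\xi)^\varepsilon$ between \eqref{cyclic} and \eqref{open} proves Theorem~\ref{thmB}(i) for finite chains.

\subsection{Folding the chain: a race between two walks}\label{secfold}

Let $\Lambda=\{-n,\dots,n\}$ with $n\ge1$. Then $\kappa_t(x)=\frac12(1-z(t))\one(|x|=\frac12)$. The key point is that the source term of \eqref{eqG} separates:
\begin{equation}\label{separate}
\sgn(y-x)\big(\kappa_t(x)+\kappa_t(y)\big)=\kappa_t(x)\sgn y-\kappa_t(y)\sgn x .
\end{equation}
Indeed, if exactly one of $x,y$ is $\pm\frac12$, the sign of $y-x$ is decided by the other one. If both are $\pm\frac12$, the identity is checked directly. If neither is, both sides vanish.

The operator $L_t$ commutes with the reflection $x\mapsto-x$. For a function with $u(-x)=\pm u(x)$,
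\[
L_tu(\tfrac12)=\tfrac12\big(u(\tfrac32)-u(\tfrac12)\big)-\tfrac{1\mp z(t)}2\,u(\tfrac12).
\]
Thus $L_t$ generates the first walk of Theorem~\ref{thmB}(ii) on even functions, and the second walk on odd functions. Here both walks are stopped at $n+\frac12$. Call these generators $L_t^{\rm ev}$ and $L_t^{\rm odd}$.

Let $H_t$ be defined like $H$, for these walks started at time $t$. Killing the first walk contributes $1$ and killing the second contributes $0$, so
\[
-\partial_tH_t=(L_t^{\rm ev})^{(1)}H_t+(L_t^{\rm odd})^{(2)}H_t+\kappa_t(x),\qquad H_{t_*}=\varepsilon .
\]
By \eqref{separate}, the function $\sgn(y)H_t(|x|,|y|)-\sgn(x)H_t(|y|,|x|)$ solves \eqref{eqG}. By uniqueness,
\begin{equation}\label{GH}
G(x,y)=\sgn(y)\,H(|x|,|y|)-\sgn(x)\,H(|y|,|x|).
\end{equation}

Both $C$ and $G$ are antisymmetric, and both exchange even and odd functions. In an orthonormal basis adapted to parity they read
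\[
C=\begin{pmatrix}0&c\\-c^{\mathsf T}&0\end{pmatrix},\qquad G=\begin{pmatrix}0&g\\-g^{\mathsf T}&0\end{pmatrix}.
\]
The two diagonal blocks $-cg^{\mathsf T}$ and $-c^{\mathsf T}g$ of $CG$ have the same characteristic polynomial. So the right side of \eqref{cyclic} is the square of the determinant on odd functions. Two polynomials in $m$ with the same square and the same nonzero value at $m=1$ coincide. Hence
\[
m^\varepsilon\,\EE W=\det\Big(\Id+\frac\xi4CG\Big)\Big|_{\rm odd}=(1-\xi)^\varepsilon\det\Big(\Id+\frac\xi4\nabla G\Big)\Big|_{\rm odd}.
\]
The last equality is proved like \eqref{open}, since $v$ is odd and $\nabla G$ preserves parity.

Describe an odd function by its values on the positive bonds. By \eqref{GH}, the matrix of $-\frac14\nabla G$ on odd functions is
\begin{equation}\label{KfromG}
-\tfrac14\big(\nabla G(x,y)-\nabla G(x,-y)\big)=-\tfrac12\nabla_xH(|x|,y),\qquad x,y>0.
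\end{equation}
This is the kernel $K$, with the convention for $\nabla$ at the outer bond. We have proved \eqref{race} for symmetric finite chains. Appendix~\ref{appinf} completes the proof of Theorem~\ref{thmB}.

\subsection{One window and the sech kernel}\label{secsech}

We now deduce Theorem~\ref{thmA}(i) from Theorem~\ref{thmC}, with $k=1$, $I_1=[1,r]$ and $d=\infty$. For both $J=\emptyset$ and $J=\{1\}$ we have $A=[1,r]$ and $B=[0,r]$.

Let $U_a(x,t)$ be the probability that a Brownian motion from $x$ has no zero in $[a,t]$. Then
\begin{align*}
H_\emptyset(x,y)&=-\int_1^r\partial_tU_1(x,t)\,U_0(y,t)\,\dd t,\\
H_{\{1\}}(x,y)&=H_\emptyset(x,y)+U_1(x,r)U_0(y,r)=U_0(y,1)+\int_1^rU_1(x,t)\,\partial_tU_0(y,t)\,\dd t .
\end{align*}
So both kernels $-\partial_xH_J$ have the form $\int_1^r\phi(x,t)\psi(t,y)\,\dd t$, where
\[
(\phi,\psi)=(\partial_x\partial_tU_1,\;U_0)\ \text{ for }J=\emptyset,\qquad
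(\phi,\psi)=(\partial_xU_1,\;-\partial_tU_0)\ \text{ for }J=\{1\}.
\]

Let $g_t$ be the centred Gaussian density of variance $t$. We have $U_0(y,t)=\int_{-y}^yg_t$ for $y\geq0$, so $\psi$ is bounded. The function $-\partial_tU_1(\cdot,t)$ is the convolution of $g_1$ with $w\mapsto|w|g_{t-1}(w)/(t-1)$. Hence
\[
\|\partial_x\partial_tU_1(\cdot,t)\|_1\le\|g_1'\|_1\sqrt{2/(\pi(t-1))}.
\]
Since also $U_1(x,1)=1$ almost everywhere, $\phi$ is integrable on $(0,\infty)\times(1,r)$ in both cases. Fubini's theorem then applies to each term of the Fredholm series. It replaces the kernel on $(0,\infty)$ by the kernel
\[
\widetilde K_J(t',t)=\int_0^\infty\psi(t',x)\phi(x,t)\,\dd x\qquad\text{on }(1,r).
\]

Both new kernels are derivatives of one function: $\widetilde K_\emptyset=\partial_t\Gamma$ and $\widetilde K_{\{1\}}=-\partial_{t'}\Gamma$, where
\[
\Gamma(t',t)=\int_0^\infty U_0(x,t')\,\partial_xU_1(x,t)\,\dd x=1-\int_\RR g_{t'}(x)\,U_1(x,t)\,\dd x .
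\]
The last expression is the probability that a Brownian motion from $0$ has a zero in $[t'+1,t'+t]$. By L\'evy's arcsine law,
\[
\Gamma(t',t)=\frac2\pi\arctan\sqrt{\frac{t-1}{t'+1}} .
\]
Therefore
\[
\widetilde K_\emptyset(t',t)=\frac1{\pi(t+t')}\sqrt{\frac{t'+1}{t-1}},\qquad
\widetilde K_{\{1\}}(t',t)=\frac1{\pi(t+t')}\sqrt{\frac{t-1}{t'+1}} .
\]

Put $t'=\cosh u$ and $t=\cosh v$, and use $\cosh u+\cosh v=2\cosh\frac{u+v}2\cosh\frac{u-v}2$. We find
\begin{align*}
\widetilde K_\emptyset\,\sinh v&=\frac2\pi\,\frac{\cosh\frac u2\cosh\frac v2}{\cosh u+\cosh v}=K^+(u,v),\\
\widetilde K_{\{1\}}\,\sinh u&=\frac2\pi\,\frac{\sinh\frac u2\sinh\frac v2}{\cosh u+\cosh v}=K^-(u,v).
\end{align*}
In a determinant the Jacobian may be attached to the rows or to the columns. The variables $u,v$ range over $[0,\arccosh r]$. Comparing with \eqref{defD},
\[
\Delta_\emptyset=\calD^+(2\arccosh r;\xi),\qquad \Delta_{\{1\}}=m\,\calD^-(2\arccosh r;\xi).
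\]
With \eqref{windows}, this proves \eqref{bulk}. \qed

\subsection{The Painlev\'e VI governing bulk persistence}\label{secPVI}

We quote the following from \cite[Theorem 1.1 and Section 2.2]{DC}, where it is obtained by the method of \cite{TW94}. For $0<\xi\le1$ and $\ell>0$, the function $\calH=\partial_\ell\log(\calD^+\calD^-)$ satisfies
\begin{gather*}
\partial_\ell\log\calD^\pm=\tfrac12\big(\calH\mp\sqrt{-\calH'}\big),\\
\Big(\frac{\calH''}{2\calH'}+\coth\ell\Big)^2+\frac{\calH^2}{\calH'\sinh^2\ell}+2\calH\coth\ell+\calH'=\frac14 .
\end{gather*}
With the normalization \eqref{defD}, the Fredholm series gives $\calH(0)=-\xi/2\pi$ and $\calH'(0)=-(\xi/2\pi)^2$. The determinants are positive and real analytic in $\ell$, so it suffices to prove \eqref{PVI} for small $\ell>0$.

Put $\rho=-\calH\sinh\ell$ and $\varsigma=\pm\sqrt{-\calH'}\,\sinh\ell$. The definition of $\varsigma$ and the differential equation become
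\begin{equation}\label{pair}
\rho'\sinh\ell-\rho\cosh\ell=\varsigma^2,\qquad \varsigma'^2-\tfrac14\varsigma^2=\rho'^2-\rho^2 .
\end{equation}
Differentiate both, and use $\varsigma'\ne0$ near $0$. This gives
\[
(\rho''-\rho)\sinh\ell=2\varsigma\varsigma',\qquad(\varsigma''-\tfrac14\varsigma)\sinh\ell=2\varsigma\rho'.
\]
Set
\[
\mu=\rho+\varsigma,\qquad Q=\frac{2\mu'}{\sinh\ell}-\frac34,\qquad Z=\mu'\coth\ell-\mu .
\]
The sum of the last two equations is $\mu''-\mu=Q\varsigma$.

Write the second equation of \eqref{pair} as $\mu'(2\rho'-\mu')=\rho^2-\frac14\varsigma^2$. Eliminate $\rho'$ by the first equation, and put $\rho=\mu-\varsigma$. The result is
\[
Q\varsigma^2-2Z\varsigma=Z^2-\frac{\mu'^2}{\sinh^2\ell}.
\]
Multiply by $Q$ and add $Z^2$. Since $Q\varsigma-Z=\mu''-\mu'\coth\ell$, we obtain
\begin{equation}\label{mueq}
(\mu''-\mu'\coth\ell)^2=(1+Q)Z^2-\frac{Q\mu'^2}{\sinh^2\ell}.
\end{equation}

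Now let $s=\cosh^2(\ell/2)$. Then $s(s-1)\partial_s\log\calD^\pm=-\mu/4$, so $h=-\mu/4-(2s-1)/32$. It follows that
\begin{gather*}
\frac{\mu'}{\sinh\ell}=-2\Big(h_s+\frac1{16}\Big),\qquad Q=-4\Big(h_s+\frac14\Big),\\
Z=2\big(2h-(2s-1)h_s\big),\qquad \mu''-\mu'\coth\ell=-4s(s-1)h_{ss}.
\end{gather*}
Substituting in \eqref{mueq} and dividing by $16$ gives \eqref{PVI}. This proves Theorem~\ref{thmA}(ii). \qed

\section{Conclusion}\label{secconcl}

The sech kernel and its Painlev\'e~VI equation govern persistence in the bulk of the chain as well as at its end. The two laws differ only in the parametrization of time: the ratio $t_2/t_1$ equals $e^\ell$ at the end and $\cosh(\ell/2)$ in the bulk. The bulk law is one case of the determinant \eqref{race}, which describes the whole history of a spin.

Other cases are elementary. If the windows are $2n$ single times $a_1<\dots<a_{2n}$ and $J$ contains them all, then
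\[
H_J(x,y)=\sum_{l=1}^n\PP\big(\tau_A^x\in[a_{2l-1},a_{2l}]\big)\,\PP\big(\tau_B^y>a_{2l-1}\big).
\]
So the $2n$-time autocorrelation of a bulk spin is, in the scaling regime, an $n\times n$ determinant.

For $0<d<\infty$, and for two or more windows of positive length, we have obtained Fredholm determinants but no nonlinear differential equation. Whether these cases are also isomonodromic remains open.

\appendix

\section{Infinite chains}\label{appinf}

We construct the dynamics from Poisson clocks, one for each ordered pair of neighbours. Let $S_t$ be the walk on $\ZZ$ that starts at $0$ and jumps to each side at rate $1/2$.

\begin{lemma}\label{lemlocal}
On any chain, let $w,w'$ be bonds of the same sign with $|w|\le|w'|$. For all $y\in\calB$ and $\lambda>0$,
\[
|G(w,y)-G(w',y)|\le4\exp\big(-\lambda|w|+t_*(\cosh\lambda-1)\big).
\]
\end{lemma}

\begin{proof}
Use the same clocks for two initial configurations that differ only beyond $w$, as seen from the origin. The sites whose spin at time $t$ descends from an initial site beyond $w$ are those lying beyond a single wall started at $w$. So the two values of $W$ agree unless this wall crosses the origin before $t_*$. By Doob's inequality, this has probability at most $e^{-\lambda|w|}\EE e^{\lambda S_{t_*}}$, which is the exponential in the statement. As $|W|\le1$, the bound holds with the constant $2$ when $y$ is not strictly between $w$ and $w'$. Otherwise compare both terms with $G(y,y)=0$.
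\end{proof}

\begin{lemma}\label{lemHad}
Let $K_n\to K$ pointwise on $E^2$, with $|K_n(x,y)|\le b(x)$ and $b$ integrable. Then $\Det(\Id-\xi K_n)_E\to\Det(\Id-\xi K)_E$ locally uniformly in $\xi\in\mathbb C$.

Suppose also that $f_n$ are entire, with $f_n(1)=1$ and $f_n(m)^2=\Det(\Id-(1-m^2)K_n)_E$. Then $f_n$ converges locally uniformly to the unique entire $f$ with $f(1)=1$ and $f(m)^2=\Det(\Id-(1-m^2)K)_E$.
\end{lemma}

\begin{proof}
Hadamard's inequality bounds a $j\times j$ minor by $j^{j/2}\prod_ib(x_i)$, so dominated convergence applies to the series. The $f_n$ are then locally bounded. By Montel's theorem they form a normal family, and all limit points have the same square and the value $1$ at $m=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmB}]
Approximate $\Lambda$ by $\Lambda_n=\Lambda\cap[-n,n]$, with the same clocks. The two evolutions of $\sigma_0$ agree up to $t_*$ unless successive copying events lead from a site $\pm(n+1)$ to the origin. The probability of this tends to $0$. Hence $\EE W$ converges and $G$ converges pointwise. For $\Lambda=\ZZ$, the function $H$ converges as well, because the walks reach $n+\frac12$ before $t_*$ with vanishing probability.

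Lemma~\ref{lemlocal} with $\lambda=1$, together with $|G|\le2$, gives $|\nabla G(x,y)|\le\mathrm{const}\cdot e^{-|x|}$ uniformly in $n$ and $y$. By \eqref{KfromG}, the same bound holds for $K$. Lemma~\ref{lemHad} now extends \eqref{general} and \eqref{race} to infinite chains.
\end{proof}

\section{The stationary scaling limit}\label{appscale}

We prove Theorem~\ref{thmC}. Let
\[
W_J=\one(\sigma_0\text{ does not flip in any }TI_j)\prod_{j\in J}\sigma_0(Ta_j).
\]
Expanding $\prod_j\frac12(1+c_j\sigma_0(Ta_j))$ shows that the probability in \eqref{windows} equals $2^{-k}\sum_J\EE W_J\prod_{j\in J}c_j$.

Almost surely, $W_J$ has the form \eqref{defW} with $t_*=Tb_k$ and $\varepsilon\equiv|J|\pmod 2$. The weight is $z(Tt)=0$ on the windows and $z(Tt)=(-1)^{n_J(t)}$ elsewhere. Write $G^T,H^T$ for the corresponding functions in Theorem~\ref{thmB}. Throughout, $x_T,y_T$ are bonds with $x_T/\sqrt T\to x$ and $y_T/\sqrt T\to y$.

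\medskip\noindent\emph{Step 1: $G^T(x_T,y_T)\to G_J(x,y)$ for all real $x,y\ge-d$.}
By antisymmetry we may assume $x_T\le y_T$. Starting from $\eta^{x_T,y_T}$, the minus spins lie between two walks that are stopped at the outer bond and are independent until they meet. Let the walks move together after meeting; this does not change the spins.

By the theorems of Donsker and Skorokhod, we may assume that the two rescaled free walks driving them converge almost surely, locally uniformly, to independent Brownian motions. A Brownian motion crosses a level immediately after hitting it. Hence the meeting time and the absorption times converge, and the rescaled pair converges to $(X,Y)$.

Suppose that $d>0$. Almost surely, neither path is at $0$ at an endpoint of a window, and the paths do not first meet at $0$ at a positive time. Fix a window $I_j$. If neither path vanishes in $I_j$ up to the meeting time, then $\chi$ is constant on $I_j$, and for large $T$ there is no flip in $TI_j$. Otherwise one path crosses $0$ inside $I_j$, before the meeting time, while the other stays away from $0$. Then $\chi$ is not constant on $I_j$, and for large $T$ there is a flip in $TI_j$. In both cases $\sigma_0(Ta_j)\to\chi(a_j)$.

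Suppose that $d=0$. Then $\chi$ can change only at the absorption times of $X$ and $Y$. Almost surely these are not endpoints of windows, and they are distinct unless the paths have already met. On the lattice, a wall lies to the right of the origin until it first reaches a bond $\le\frac12$, and to the left of the origin once absorbed. Both of these times, divided by $T$, converge to the Brownian absorption time. The same conclusions follow.

So $W_J$ converges almost surely to the variable in the definition of $G_J$, and Step 1 follows by bounded convergence.

\medskip\noindent\emph{Step 2: convergence of the gradient.}
Put $t_0=a_1T/2$. On $[0,t_0]$ we have $z=1$, so the two-wall function evolves there by \eqref{eqG} without a source term. This equation remains valid on an infinite chain, since only two walls are involved. Therefore
\[
G^T(x_T,y_T)=\EE\,u_T(X'_{t_0}),\qquad u_T(w)=\EE\,\widetilde G^T(w,Y'_{t_0}).
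\]
Here $X',Y'$ are independent walks from $x_T,y_T$, stopped at the outer bond $x_-=-N-\frac12$. The function $\widetilde G^T$ is $G^T$ for the windows shifted by $-a_1/2$.

If $N<\infty$, extend $u_T$ to $\ZZ+\frac12$ by $u_T(x_--j)=2u_T(x_-)-u_T(x_-+j)$. By the reflection principle,
\[
G^T(x_T,y_T)=\EE\,u_T(x_T+S_{t_0}).
\]
The law $p_t(j)=e^{-t}I_j(t)$ of $S_t$ satisfies the Bessel recurrence $p_t(j-1)-p_t(j+1)=(2j/t)p_t(j)$. So, at an inner bond,
\begin{equation}\label{bismut}
\nabla G^T(x_T,y_T)=\frac2{t_0}\,\EE\big[S_{t_0}\,u_T(x_T+S_{t_0})\big].
\end{equation}
At the outer bond the right side must be halved.

We have $|u_T|\le6$. Step 1 applies to $\widetilde G^T$, and $Y'_{t_0}/\sqrt T$ converges in law. Hence there is a bounded function $u$ such that $u_T(w_T)\to u(w)$ whenever $w_T/\sqrt T\to w$. Let $\mathcal N$ be a centred Gaussian variable of variance $a_1/2$. The central limit theorem and the uniform integrability of $S_{t_0}/\sqrt T$ give $G_J(x,y)=\EE\,u(x+\mathcal N)$ and, for $x>-d$,
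\begin{equation}\label{gradlim}
\sqrt T\,\nabla G^T(x_T,y_T)\longrightarrow\frac4{a_1}\EE\big[\mathcal N\,u(x+\mathcal N)\big]=2\,\partial_xG_J(x,y).
\end{equation}
The last equality comes from differentiating the Gaussian density.

\medskip\noindent\emph{Step 3: domination.}
Here $x_T,y_T$ are arbitrary bonds, and $M$ denotes constants that depend only on the windows. Apply Lemma~\ref{lemlocal} to $\widetilde G^T$ with $\lambda=T^{-1/2}$, for $T\geq1$. It provides numbers $\beta_+=u_T(+\infty)$ and $\beta_-$ such that
\[
|u_T(w)-\beta_\pm|\le Me^{\mp w/\sqrt T}\qquad(w\in\calB).
\]
We take $\beta_-=u_T(x_-)$ if $N<\infty$, and $\beta_-=u_T(-\infty)$ otherwise. For $\pm w<0$ the bound just expresses that $u_T$ is bounded.

For $w<x_-$, the bound with $\beta_+$ remains true by boundedness. The bound with $\beta_-$ holds with $w$ replaced by $2x_--w$ on the right, and $2x_--(x_T+j)\le x_T+|j|$. So, with $\pm$ the sign of $x_T$,
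\[
|u_T(x_T+j)-\beta_\pm|\le Me^{(|j|-|x_T|)/\sqrt T}\qquad(j\in\ZZ).
\]
Since $\EE S_{t_0}=0$, we may subtract $\beta_\pm$ from $u_T$ in \eqref{bismut}. The variables $S_{t_0}/\sqrt T$ have uniformly bounded exponential moments. Thus
\begin{equation}\label{dom}
\sqrt T\,|\nabla G^T(x_T,y_T)|\le Me^{-|x_T|/\sqrt T}.
\end{equation}

Regard the sums in \eqref{general} as integrals of step functions of mesh $T^{-1/2}$. By \eqref{gradlim}, \eqref{dom} and Lemma~\ref{lemHad}, $\EE W_J$ converges to the function $\Delta_J$ of \eqref{Deltad}. This proves \eqref{windows}.

\medskip\noindent\emph{Step 4: the bulk formula.}
Let $d=\infty$. As $\Delta_J$ depends on $N$ only through $d$, we may take $\Lambda=\ZZ$. The two walks of Theorem~\ref{thmB}(ii) are copies of $|x_T+S_t|$ and $|y_T+S_t|$. While at $\frac12$, the first is killed at rate at least $\frac12$ during $TA$ and at no other time. The same holds for the second walk and $TB$.

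Let $x,y>0$. Almost surely $\tau_A^x$ is infinite or is an interior point of $A$, and in the latter case the Brownian motion changes sign immediately afterwards. So the first time in $TA$ at which the first walk is at $\frac12$, divided by $T$, converges in law to $\tau_A^x$ on $[0,b_k]\cup\{\infty\}$. By recurrence and the strong Markov property, the further delay before killing is bounded in probability. Hence $\zeta_1^{x_T}/T\to\tau_A^x$ in law, and likewise $\zeta_2^{y_T}/T\to\tau_B^y$. The limits are independent and have no finite atoms, so $H^T(x_T,y_T)\to H_J(x,y)$.

By \eqref{GH} and Step 1, it follows that $G_J(x,y)-G_J(x,-y)=2H_J(x,y)$ for $x,y>0$. By \eqref{KfromG}, \eqref{gradlim} and \eqref{dom}, the kernel $\sqrt T\,K(x_T,y_T)$ of \eqref{race} converges to $-\partial_xH_J(x,y)$, with an integrable bound. Lemma~\ref{lemHad} gives \eqref{Deltabulk}, which completes the proof of Theorem~\ref{thmC}. \qed

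\end{document}
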